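\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Discrete Fourier restriction for KdV: a short proof]
{A short proof of the discrete Fourier restriction estimate associated
with KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Hu and Li for discrete restriction
to the curve $(n,n^3)$. It covers all $p\geq 12$, and so contains their range
$p\geq 14$. The proof goes through an $L^{12}_tL^4_x$ Strichartz estimate, and
needs only orthogonality, H\"older's inequality, the inequality of the means
and the divisor bound.
\end{abstract}

\maketitle

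\section{Introduction}

Let $N\geq 1$ be an integer, let $2\leq p<\infty$ and $1/p+1/p'=1$, and put
$\T=\mathbb R/\Z$. Discrete restriction for KdV equations concerns the growth
in $N$ of the least number $A_{p,N}$ such that
\begin{equation}\label{res}
\sum_{|n|\leq N}\big|\widehat f(n,n^3)\big|^2\leq A_{p,N}\|f\|_{p'}^2
\qquad\text{for all } f\in L^{p'}(\T^2).
\end{equation}
The conjectured bound for $p\geq 8$ is $A_{p,N}\leq C_{p,\e}N^{1-8/p+\e}$.
Bourgain \cite{B93} showed that $A_{6,N}\leq C_\e N^\e$, and Hu and Li
\cite[Theorem 1.1]{HL} obtained the conjectured bound for $p\geq 14$. We prove
their theorem in the following slightly stronger form.

\begin{theorem}\label{thm1}
For every $\e>0$ there is a constant $C_\e$ such that, for all $p\geq 12$ and
all $N\geq1$,
\begin{equation}\label{main}
A_{p,N}\leq C_\e N^{1-\frac8p+\e}.
\end{equation}
\end{theorem}

Write $e(y)=e^{2\pi iy}$. The adjoint of the map
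$f\mapsto(\widehat f(n,n^3))_{|n|\leq N}$ sends a sequence $(a_n)$ to
\begin{equation}\label{defF}
F_N(x,t)=\sum_{|n|\leq N}a_n\,e(nx+n^3t).
\end{equation}
Hence $A_{p,N}=K_{p,N}^2$, where $K_{p,N}$ is the least constant in the periodic
Strichartz inequality
\begin{equation}\label{stri}
\|F_N\|_{L^p(\T^2)}\leq K_{p,N}\|a\|_{\ell^2}.
\end{equation}

The statement of Theorem \ref{thm1} is known. Lai and Ding \cite{LD} derived
the conjectured bound for $p\geq12$ from the decoupling theorem of Bourgain,
Demeter and Guth \cite{BDG}. Hughes and Wooley \cite{HW} reached $p\geq 10$ by
an elementary argument, and removed the $\e$ for $p>10$. More recently, Lai and
Wu \cite{LW} improved the known bound at $p=8$, and a sharp $L^9$ estimate has
been announced in \cite{L9}. We do not recover these results below $p=12$. Nor
do we treat the well-posedness theorems of \cite{HL}, whose proofs do not use
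(\ref{main}).

What we contribute is the proof. The argument in \cite{HL} combines Weyl's
inequality, a bound for Ramanujan sums, a decomposition of the kernel, level
set estimates and Bourgain's $L^6$ estimate. The simplest earlier proof known to
us, and the closest to ours, is that of \cite[Section 2]{HW}. It reduces to
characteristic functions by a layer cake decomposition, splits ten variables
into groups of four and six, and makes a divisor count for each group, the
second count being the $L^6$ estimate. Here there is one divisor count, no $L^6$
estimate, and no decomposition of the coefficients, the kernel or the torus.
We work with arbitrary complex $a_n$ throughout and show directly that
\begin{equation}\label{mixed}
\|F_N\|_{L^{12}_tL^4_x(\T^2)}\leq C_\e N^\e\|a\|_{\ell^2}.
\end{equation}
Theorem \ref{thm1} then follows from the Cauchy--Schwarz inequality. The point
is to measure the Fourier coefficients of $t\mapsto\|F_N(\cdot,t)\|_4^4$ in
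$\ell^{3/2}$. This norm is controlled by $\|a\|_{\ell^2}^4$, up to a divisor
factor, and it controls in turn the $L^3_t$ norm needed for (\ref{mixed}).

We have not seen (\ref{mixed}) in the literature, but its ingredients have
precedents. The factorization (\ref{factor}) below underlies Bourgain's work
\cite{B93}, and the count in Lemma \ref{lem2} appears in \cite{HW}. Our
inequality (\ref{bern}) is of Bernstein type, and plays the role of the step in
\cite{HW} that separates the linear equation at the cost of a factor $N$.
Mixed $L^q_tL^4_x$ norms and the Hausdorff--Young inequality in time were used
by Bourgain \cite{B07} for Schr\"odinger equations on irrational tori.

\section{Proof of Theorem \ref{thm1}}

Let $F_N$ be given by (\ref{defF}), with $\sum_n|a_n|^2=1$ and $a_n=0$ for
$|n|>N$. The constant $C_\e\geq1$ depends only on $\e$ and may change from line
to line. Set
\[
G(t)=\int_\T|F_N(x,t)|^4\,dx .
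\]
By orthogonality in $x$,
\begin{equation}\label{defc}
G(t)=\sum_{k\in\Z}c_k\,e(kt),\qquad
c_k=\sum_{(n_1,\dots,n_4)\in\Gamma_k}a_{n_1}a_{n_2}\overline{a_{n_3}a_{n_4}},
\end{equation}
where $\Gamma_k$ is the set of integer solutions, with all $|n_j|\leq N$, of
\[
n_1+n_2=n_3+n_4,\qquad n_1^3+n_2^3-n_3^3-n_4^3=k .
\]

We use two lemmas. The first is a special case of Young's convolution
inequality.

\begin{lemma}\label{lem1}
Let $r\geq2$ be an integer and let $(y_n)_{n\in\Z}$ be nonnegative. For any
fixed choice of signs,
\[
\sum_{n_1\pm n_2\pm\cdots\pm n_r=0}(y_{n_1}\cdots y_{n_r})^{\frac{r-1}{r}}
\leq\Big(\sum_n y_n\Big)^{r-1}.
\]
\end{lemma}

\begin{proof}
The summand is the geometric mean of the $r$ products $\prod_{i\neq j}y_{n_i}$,
$1\leq j\leq r$, so it is at most their arithmetic mean. Since $n_j$ is
determined by the other indices, each of these products sums to
$(\sum_ny_n)^{r-1}$.
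\end{proof}

The second uses the divisor bound \cite[Theorem 315]{HaW}: the number $d(m)$ of
positive divisors of an integer $m\geq1$ satisfies $d(m)\leq C_\e m^\e$ for
every $\e>0$.

\begin{lemma}\label{lem2}
We have $|c_0|\leq3$, and $\#\Gamma_k\leq C_\e N^\e$ for all $k\neq0$.
\end{lemma}

\begin{proof}
On $\Gamma_k$, the identity $u^3+v^3=(u+v)^3-3uv(u+v)$ gives
\begin{equation}\label{factor}
k=3(n_1+n_2)(n_3n_4-n_1n_2)=3(n_1+n_2)(n_1-n_3)(n_1-n_4).
\end{equation}
Thus every element of $\Gamma_0$ has one of the forms $(m,-m,n,-n)$,
$(m,n,m,n)$ and $(m,n,n,m)$, and so
\[
|c_0|\leq\Big(\sum_m|a_ma_{-m}|\Big)^2+2\Big(\sum_m|a_m|^2\Big)^2\leq3 .
\]
Now let $k\neq0$. We may assume $|k|\leq4N^3$, since otherwise $\Gamma_k$ is
empty. The three factors $n_1+n_2$, $n_1-n_3$, $n_1-n_4$ add up to $2n_1$, so
they determine the quadruple. By (\ref{factor}), the first two divide $k$ and
determine the third. Hence $\#\Gamma_k\leq 4d(|k|)^2\leq C_\e N^\e$.
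\end{proof}

The next proposition is the estimate (\ref{mixed}).

\begin{proposition}\label{prop1}
For every $\e>0$,
\[
\int_\T G(t)^3\,dt\leq C_\e N^\e .
\]
\end{proposition}

\begin{proof}
For $k\neq0$, H\"older's inequality and Lemma \ref{lem2} give
\[
|c_k|^{3/2}\leq(\#\Gamma_k)^{1/2}
\sum_{\Gamma_k}|a_{n_1}a_{n_2}a_{n_3}a_{n_4}|^{3/2}
\leq C_\e N^{\e/2}\sum_{\Gamma_k}|a_{n_1}a_{n_2}a_{n_3}a_{n_4}|^{3/2}.
\]
The sets $\Gamma_k$ are disjoint. Summing in $k$ and applying Lemma \ref{lem1}
with $r=4$ and $y_n=|a_n|^2$, we get
\[
\sum_k|c_k|^{3/2}\leq 3^{3/2}+C_\e N^{\e/2}
\sum_{n_1+n_2=n_3+n_4}|a_{n_1}a_{n_2}a_{n_3}a_{n_4}|^{3/2}
\leq C_\e N^{\e/2}.
\]
Lemma \ref{lem1} again, now with $r=3$ and $y_k=|c_k|^{3/2}$, yields
\[
\int_\T G(t)^3\,dt=\sum_{k_1+k_2+k_3=0}c_{k_1}c_{k_2}c_{k_3}
\leq\Big(\sum_k|c_k|^{3/2}\Big)^2\leq C_\e N^\e. \qedhere
\]
\end{proof}

It remains to deduce Theorem \ref{thm1}. For fixed $t$, the trigonometric
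polynomials $F_N(\cdot,t)$ and $F_N(\cdot,t)^2$ each have at most
$4N+1\leq5N$ terms. The Cauchy--Schwarz inequality and Parseval's identity,
applied to each of them, give
\begin{equation}\label{bern}
|F_N(x,t)|^2\leq5N,\qquad |F_N(x,t)|^4\leq5N\,G(t).
\end{equation}
For $p\geq12$ it follows that
\[
|F_N|^p=|F_N|^{p-12}\,|F_N|^8\,|F_N|^4\leq(5N)^{\frac p2-4}\,G(t)^2\,|F_N|^4 .
\]
Integrating first in $x$ and then in $t$, we obtain from Proposition \ref{prop1}
\[
\|F_N\|_p^p\leq(5N)^{\frac p2-4}\int_\T G(t)^3\,dt
\leq C_\e N^\e\,(5N)^{\frac p2-4}.
\]
Therefore $A_{p,N}=K_{p,N}^2\leq5C_\e N^{1-\frac8p+\e}$, and Theorem \ref{thm1}
is proved. \qed

\section{A lower bound for the mixed norms}

This section is not needed for Theorem \ref{thm1}. It records that the standard
example, used in \cite[Section 3]{HL} to bound $A_{p,N}$ from below, also shows
that the exponent $12$ in (\ref{mixed}) is best possible.

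\begin{proposition}\label{prop2}
Let $a_n=(2N+1)^{-1/2}$ for $|n|\leq N$. Then, for $1\leq q,r<\infty$,
\[
\|F_N\|_{L^q_tL^r_x(\T^2)}\geq\tfrac1{72}\,N^{\frac12-\frac1r-\frac3q}.
\]
\end{proposition}

\begin{proof}
If $|x|\leq1/(12N)$ and $|t|\leq1/(12N^3)$, then $|nx+n^3t|\leq1/6$ for all
$|n|\leq N$. On this rectangle each $e(nx+n^3t)$ has real part at least $1/2$,
so $|F_N|\geq\frac12N^{1/2}$. The norm is therefore at least
$\frac12N^{1/2}(6N)^{-1/r}(6N^3)^{-1/q}$.
\end{proof}

With $r=4$, the lower bound is a positive power of $N$ whenever $q>12$, so
(\ref{mixed}) fails for every larger exponent in time. With $q=r=p$, it gives
$A_{p,N}\geq72^{-2}N^{1-8/p}$, so (\ref{main}) is sharp apart from the factor
$N^\e$.

\end{document}
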